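\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\moniker}[1]{{\em (#1)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\EE{\mathbb{E}}
\def\one{\mathbf{1}}
\def\eps{\epsilon}
\def\trees{\mathcal{T}}

\begin{document}

\title{Excursions of a Random Eulerian Circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{burning test, critical group, Eulerian circuit, rotor network, uniform spanning forest}

\begin{abstract}
An Eulerian circuit of the bidirected torus $(\Z/N\Z)^d$ makes $2d$ excursions from the origin. We prove the conjecture of Aldous and Yu that for $d\geq 3$, each excursion of a uniform random circuit either has bounded length or uses a positive fraction of all edges. The normalized lengths of the long excursions are asymptotically uniform on a simplex. More generally, the strands of the circuit that pass near the origin are traversed at independent uniform times. In dimension $2$ we exclude a range of excursion lengths that was conjectured to occur.
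\end{abstract}

\maketitle

\section{Introduction}

A connected directed graph in which every vertex has equal indegree and outdegree has an \emph{Eulerian circuit}, a closed walk that uses each edge once. The BEST theorem \cite{AB51} counts these circuits in terms of spanning trees, and its proof gives a way to sample one uniformly \cite{KMUW96}. The same circuits appear in statistical physics as the periodic orbits of a rotor walk \cite{PDDK96,H+08}. This paper is about what a uniform sample looks like.

Let $G_N$ be the torus $(\Z/N\Z)^d$, with each pair of neighbors joined by two opposite directed edges. Write $D=2d$, and let $m=DN^d$ be the number of edges. An Eulerian circuit of $G_N$ leaves the origin $D$ times, so it splits into $D$ \emph{excursions}. For an edge $e$ leaving the origin, let $L_e$ be the length of the excursion that begins with $e$. An excursion might be
\begin{enumerate}
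\item short, of bounded length;
\item long, of length comparable to $m$; or
\item of intermediate length.
\end{enumerate}
Aldous and Yu \cite{AY14} conjectured that for $d \geq 3$ the third kind disappears as $N\to\infty$, and that the number of long excursions converges in law to a random variable with support $\{1,\ldots,2d\}$. For $d=2$ they conjectured that the logarithm of the second largest length, divided by $\log N$, has a limit law with support $[0,2]$.

\subsection{Main results}

Our first theorem proves the conjecture for $d\geq 3$ and finds the law of the long lengths.

\begin{theorem}\label{t.excursions}
\moniker{Excursion Lengths}
Let $d\geq 3$. For a uniform Eulerian circuit of $G_N$, the vector $(L_e,L_e/m)_e$ converges in law in $((\N\cup\{\infty\})\times[0,1])^D$ to a vector $(\ell_e,\xi_e)_e$ with the following properties.
\begin{enumerate}
\item[(i)] Given $\ell$, the vector $(\xi_e : \ell_e=\infty)$ is uniform on the simplex of positive vectors with sum $1$.
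\item[(ii)] The number $S=\#\{e:\ell_e=\infty\}$ has support $\{1,\ldots,2d\}$.
\end{enumerate}
\end{theorem}

In particular, let $\omega_N\to\infty$ with $\omega_N\leq N^{d/2}$. The numbers of excursions longer than $N^d/\omega_N$, shorter than $\omega_N$, and in between converge jointly in law to $(S,2d-S,0)$.

We deduce this from a description of the whole circuit near a point. Let $\sigma_N(e)$ be the edge that follows $e$. Start the circuit at a uniform random edge, and let the \emph{label} $U_N(e)\in\T=\mathbb{R}/\Z$ be the time at which $e$ is traversed, divided by $m$. We identify edges near the origin of $G_N$ with edges of $\Z^d$.

\begin{theorem}\label{t.labels}
\moniker{Strands Have Independent Labels}
Let $d\geq 3$. The finite-dimensional distributions of $(\sigma_N,U_N)$ converge to those of a pair $(\sigma,U)$. Here $\sigma$ is a permutation of the directed edges of $\Z^d$ whose orbits, called \emph{strands}, are all infinite. The function $U$ is constant on each strand. Given $\sigma$, its values on distinct strands are independent and uniform on $\T$.
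\end{theorem}

Our result in dimension $2$ is more modest. It shows that the conjectured support is incorrect, but it does not identify the limit.

\begin{theorem}\label{t.plane}
If $d=2$, then $\lim_{t\to\infty}\limsup_{N\to\infty}\Pr(t<L_e\leq N^{1/3})=0$. Hence no subsequential limit of the normalized logarithm of the second largest length gives mass to $(0,\frac13)$.
\end{theorem}

\subsection{Method and related work}

We start from the theory of Bond and Levine \cite{BL16}. They show that the recurrent states of an abelian network are detected by a burning test, and that the critical group permutes these states, so that a uniform recurrent state stays uniform after any input. In \S\ref{s.burning} we cut an Eulerian circuit at two edges and view it as a run of the burning test. Stopping the test halfway leaves a uniform spanning forest, and this gives a lower bound on the weight of short closed trails. In \S\ref{s.det} we prove analogues of their formulas for the order of the critical group and the expected odometer. These give an upper bound, in \S\ref{s.medium}, on the weight of short and intermediate trails together. The two bounds match. We prove Theorem~\ref{t.labels} in \S\ref{s.labels}, Theorem~\ref{t.excursions} in \S\ref{s.excursions} and Theorem~\ref{t.plane} in \S\ref{s.plane}.

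We know of no earlier proof of the Aldous--Yu conjecture in any dimension, but several ingredients have precedents. Lemma~\ref{l.best} is a form of the BEST bijection; see \cite{HLT21} for other probabilistic uses. Chan \cite{Cha19} combined rotor walk with the wired spanning forest on transient graphs, and Lemma~\ref{l.short} is in the same spirit. Averaging a determinant one minor at a time, as in Lemma~\ref{l.average}, is familiar from work on expected characteristic polynomials \cite{HPS18}. The argument of \S\ref{s.labels} is a relative of the indistinguishability theorem of Lyons and Schramm \cite{LS99}. Long loops in dimension $d\geq3$ are expected quite generally to split and merge as they do on the complete graph \cite{GUW11}, where the basic result is due to Schramm \cite{Sch05}. Theorem~\ref{t.labels} confirms this picture for Eulerian circuits.

\subsection{Review of spanning forests}

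Write $B_\rho=[-\rho,\rho]^d\cap\Z^d$, and write $\trees(G)$ for the number of spanning trees of an undirected graph $G$. Let $W_n$ be $\Z^d$ with the complement of $B_n$ collapsed to a vertex $\partial$. For $d\geq3$ let $g(x,y)$ be the expected number of visits to $y$ by simple random walk started at $x$. A \emph{two-forest} of $W_n$ is a spanning forest with two trees, one containing $0$ and the other $\partial$. We use three known facts.
\begin{enumerate}
\item[(F1)] The uniform spanning trees of $W_n$ and of the torus have the same local limit. Indeed, on a box the tree of the torus lies stochastically between the wired and free trees, and these have the same limit in $\Z^d$ \cite{BLPS01}.
\item[(F2)] For $d\geq3$, the number of two-forests with $x$ in the tree of $0$, divided by $\trees(W_n)$, tends to $g(0,x)/D$. By the matrix-tree theorem, this ratio is an entry of the inverse Dirichlet Laplacian.
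\item[(F3)] For $d\geq3$, the size of the tree of $0$ in a uniform two-forest of $W_n$ is tight as $n\to\infty$ \cite{JR08,LMS08}.
\end{enumerate}

\section{Circuits and the burning test}\label{s.burning}

Let $E$ be the edge set of $G_N$, and write $e^-$ and $e^+$ for the tail and head of $e$. Let $\Sigma$ be the set of permutations $\sigma$ of $E$ such that $(\sigma e)^-=e^+$ for all $e$. Such a permutation consists of one bijection at each vertex, from incoming to outgoing edges, which we call the \emph{transitions} at that vertex. Let $\Sigma_k$ be the set of $\sigma\in\Sigma$ with $k$ cycles. Then $\Sigma_1$ is the set of Eulerian circuits.

We reserve $\Pr$ and $\EE$ for a uniform element of $\Sigma_1$ and its limits. Let $\mu$ be counting measure on $\Sigma$ divided by $\#\Sigma_1$.

If $e\neq e'$ have the same head, then to \emph{switch} $\sigma$ at $(e,e')$ is to exchange the values $\sigma e$ and $\sigma e'$. A switch either splits one cycle or merges two.

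\subsection{Cutting edges}

Fix a nonempty ordered set $X\subset E$. Redirect each edge of $X$ to a new sink vertex, and choose a cyclic order of the outgoing edges at every other vertex. This defines a rotor network. A state specifies one outgoing edge, the \emph{rotor}, at each vertex. A chip at $v$ advances the rotor at $v$ and then moves along it. We use the following properties.
\begin{enumerate}
\item[(R1)] The recurrent states are the spanning trees oriented toward the sink \cite[Lemma 3.16]{H+08}.
\item[(R2)] Routing a chip from a given vertex to the sink permutes the recurrent states, since it is the action of an element of the critical group \cite[Theorem 3.3]{BL16}.
\item[(R3)] A state is recurrent if and only if it is restored by routing one chip from $x^+$ for each $x\in X$. In that case each vertex is exited exactly $D$ times. This is the burning test \cite[Theorem 5.5 and Lemma 3.10]{BL16} with burning odometer $D$ at each nonsink vertex.
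\end{enumerate}

Start from a recurrent state and route the chips in (R3) one at a time, in the order of $X$. Every edge is traversed once. Prefix the edge $x$ to the path of its chip, and let $\sigma$ send each edge in these sequences to the next.

\begin{lemma}\label{l.best}
This is a bijection from pairs \emph{(cyclic orders, recurrent state)} to those $\sigma\in\Sigma$ whose cycles all meet $X$.
\end{lemma}

\begin{proof}
Given such a $\sigma$, follow it from each $x\in X$ in turn until it next traverses an edge of $X$. This uses every edge once, so it linearly orders the outgoing edges at each vertex. Take the induced cyclic order, and take the last edge as the rotor. These are the only cyclic orders and rotors that reproduce the given paths. The rotors end where they began, so the state is recurrent by (R3).
\end{proof}

When $X=\{x\}$, the recurrent states are the spanning trees of the torus, oriented toward $x^-$. Hence
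\begin{equation}\label{e.best}
\#\Sigma_1=((D-1)!)^{N^d}\,\trees(G_N).
\end{equation}

\subsection{Short cycles}

From here until \S\ref{s.plane} we assume $d\geq3$. Fix an edge $e$ with $e^-=0$, and set
\[ \Lambda=\frac{g(0,e^+)}{D}=\frac{g(0,0)-1}{D}. \]
Let $\lambda_N(t)$ be the $\mu$-measure of the set of $\sigma\in\Sigma_2$ whose cycle through $e$ has length at most $t$. All edges are equivalent under symmetries of the torus, so
\begin{equation}\label{e.lambda}
\lambda_N(t)=\int_{\Sigma_2}\ \sum_{c\,:\,|c|\leq t}\frac{|c|}{m}\;d\mu,
\end{equation}
where the sum is over cycles of $\sigma$.

\begin{lemma}\label{l.short}
$\displaystyle\lim_{t\to\infty}\liminf_{N\to\infty}\lambda_N(t)\geq\Lambda$.
\end{lemma}

\begin{proof}
Fix $s$, and let $\mathcal F_s$ be the set of subtrees of $\Z^d$ that have at most $s$ vertices and contain $0$ and $e^+$. For large $N$ choose an edge $y$ at distance more than $s$ from $0$, and take $X=(e,y)$. Let $q$ be the initial recurrent state, and let $q'$ be the state after the first chip reaches the sink. Each vertex visited by this chip points in $q'$ along its last exit. So following $q'$ from any such vertex leads to the edge by which the chip entered the sink.

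Suppose that the vertices whose $q'$-path ends with $e$ form a tree $T\in\mathcal F_s$. The chip started at $e^+\in T$. It therefore entered the sink by $e$, and it visited only vertices of $T$. Thus the corresponding $\sigma$ has a cycle through $e$ of length at most $Ds$ that avoids $y$, and $\sigma\in\Sigma_2$.

There are $\trees(G_N-T)$ recurrent states $q'$ with a given $T$, where $G_N-T$ is obtained by deleting the vertices of $T$. By (R2), for each choice of cyclic orders, each $q'$ comes from exactly one $q$. Lemma~\ref{l.best} and \eqref{e.best} now give
\[ \lambda_N(Ds)\geq\sum_{T\in\mathcal F_s}\frac{\trees(G_N-T)}{\trees(G_N)}. \]
Each ratio is the probability of a local event for the uniform spanning tree: its edges touching $T$ are those of $T$ and one prescribed edge leaving $T$. By (F1) the ratio has the same limit as $\trees(W_n-T)/\trees(W_n)$. The latter numerator counts two-forests in which the tree of $0$ is $T$. By (F2) and (F3), the sum of these limits over $\mathcal F_s$ tends to $g(0,e^+)/D$ as $s\to\infty$.
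\end{proof}

\section{Determinants}\label{s.det}

Identify $\sigma\in\Sigma$ with the matrix $\sigma(e,f)=\one\{\sigma e=f\}$. Its average over $\Sigma$ is $P(e,f)=\one\{e^+=f^-\}/D$. For $0<z<1$ let
\[ w_z(\sigma)=\det(I-z\sigma)=\prod_{c}(1-z^{|c|})>0. \]
This is the probability that every cycle of $\sigma$ meets $X$, if each edge is put in $X$ independently with probability $1-z$.

\begin{lemma}\label{l.average}
For any $E\times E$ matrix $M$, the average of $\det(M-z\sigma)$ over $\Sigma$ is $\det(M-zP)$. The same holds if the transitions at some vertices are fixed and $P$ is replaced by the corresponding conditional average.
\end{lemma}

\begin{proof}
The transitions at one vertex form a $D\times D$ block of $\sigma$. With the other blocks fixed, the determinant is a linear combination of the minors of this block. For a uniform permutation matrix, each minor of order at least $2$ has mean zero, as one sees by exchanging two rows. So the mean of every minor equals the same minor of the matrix with all entries $1/D$. Now replace the blocks one at a time.
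\end{proof}

Differentiating in the entries of $M$ at $M=I$ gives
\begin{equation}\label{e.resolvent}
\int_\Sigma w_z\,(I-z\sigma)^{-1}\,d\mu=\Big(\int_\Sigma w_z\,d\mu\Big)(I-zP)^{-1}.
\end{equation}
This plays the role of the expected odometer formula \cite[Theorem 3.7]{BL16}.

The nonzero eigenvalues of $P$ are those of simple random walk on the torus. The latter has eigenvalues $p_\theta=\frac1d\sum_j\cos\theta_j$ for $\theta\in(\frac{2\pi}{N}\Z)^d\cap(-\pi,\pi]^d$. The ratio $w_z/(1-z)$ tends to $m\one_{\Sigma_1}$ as $z\to1$, so Lemma~\ref{l.average} gives
\[ \int_\Sigma w_z\,d\mu=m(1-z)\prod_{\theta\neq0}\Big(1+(1-z)\frac{p_\theta}{1-p_\theta}\Big). \]
Also, $(I-zP)^{-1}$ differs by a multiple of the all-ones matrix from
\[ R_z(e,f)=\one\{e=f\}+\frac zm\sum_{\theta\neq0}\frac{\exp(i\theta\cdot(e^+-f^-))}{1-zp_\theta}. \]
For $\frac12\leq z\leq1$, the quantity $1/(1-zp_\theta)$ is $O(|\theta|^{-2})$, which is integrable since $d\geq3$. So the Riemann sums converge, with two consequences. For fixed $a>0$,
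\begin{equation}\label{e.partition}
\limsup_{N\to\infty}\int_\Sigma w_{1-a/m}\,d\mu\leq a\exp(a\Lambda).
\end{equation}
For fixed $e,f$ and any sequence $z_N\leq1$ tending to $1$,
\begin{equation}\label{e.green}
R_{z_N}(e,f)\to\one\{e=f\}+g(e^+,f^-)/D.
\end{equation}
Taking $a=1$ in \eqref{e.partition} and using $1-(1-1/m)^{|c|}\geq|c|/2m$, we find a constant $C=C(d)$ such that
\begin{equation}\label{e.mass}
\lambda_N(m/2)\leq C,\qquad \mu(\Sigma_2^\eps)\leq C\eps^{-2}.
\end{equation}
Here $\Sigma_2^\eps$ is the set of $\sigma\in\Sigma_2$ in which both cycles have length at least $\eps m$.

\begin{lemma}\label{l.local}
\moniker{Local Limit}
The law of the transitions of $\sigma_N$ in a fixed box $B$ converges as $N\to\infty$.
\end{lemma}

\begin{proof}
Prescribe the transitions in $B$, and let $P+Q$ be the conditional average of $\sigma$ over $\Sigma$. The matrix $Q$ is supported near $B$, does not depend on $N$, and has zero row and column sums. By Lemma~\ref{l.average}, the prescribed transitions have probability
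\[ (D!)^{-\#B}\lim_{z\to1}\frac{\det(I-zP-zQ)}{\det(I-zP)}=(D!)^{-\#B}\det(I-R_1Q). \]
The last determinant is a fixed polynomial in finitely many entries of $R_1$. It converges by \eqref{e.green}.
\end{proof}

\begin{lemma}\label{l.equi}
\moniker{Equidistribution}
Let $\psi_\rho$ be the uniform probability vector on edges with tail in $B_\rho$. For each integer $k\neq0$,
\[ \lim_{\rho\to\infty}\limsup_{N\to\infty}\EE\Big|\sum_e\psi_\rho(e)\exp(2\pi ikU_N(e))\Big|^2=0. \]
\end{lemma}

\begin{proof}
Let $z=1-1/m$ and $\psi=\psi_\rho-\one/m$. Every $\sigma\in\Sigma$ is unitary, and $\operatorname{Re}(1-z\zeta)^{-1}>0$ when $|\zeta|=1$. So the real number $\langle\psi,(I-z\sigma)^{-1}\psi\rangle$ is a sum of nonnegative terms, one for each vector in an orthonormal eigenbasis.

For $\sigma\in\Sigma_1$, the function $\chi=\exp(2\pi ikU_N)$ is an eigenvector with eigenvalue $\zeta=\exp(2\pi ik/m)$. It has squared norm $m$, and for $m>|k|$ it is orthogonal to $\one$. Its term is $m^{-1}\operatorname{Re}(1-z\zeta)^{-1}|\langle\psi_\rho,\chi\rangle|^2$, and the coefficient tends to $(1+4\pi^2k^2)^{-1}$. Moreover $w_z\geq\frac12$ on $\Sigma_1$. Dropping all other terms, we obtain from \eqref{e.resolvent} and \eqref{e.partition} that for large $N$
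\[ \EE|\langle\psi_\rho,\chi\rangle|^2\leq C_k\langle\psi,R_z\psi\rangle=C_k\big(\langle\psi_\rho,R_z\psi_\rho\rangle-1/m\big), \]
with $C_k$ independent of $\rho$. Now use \eqref{e.green} and the fact that $g(0,x)\to0$ as $x\to\infty$.
\end{proof}

\section{No intermediate lengths}\label{s.medium}

A \emph{loop following $e$} in a circuit $\sigma\in\Sigma_1$ is a set $c=\{\sigma e,\ldots,\sigma^je\}$ such that $1\leq j<m$ and $(\sigma^je)^+=e^+$. Switching at $(e,\sigma^je)$ turns $c$ into a cycle of an element of $\Sigma_2$.

For $c\subset E$, let $n(c)$ be the number of pairs $(e,f)$ with $e\notin c$, $f\in c$ and $e^+=f^+$. An element of $\Sigma_2$ with a marked cycle $c$ arises in this way from exactly $n(c)$ circuits, and $1\leq n(c)\leq D|c|$. Call $c$ \emph{$\delta$-exposed} if $n(c)\geq\delta|c|$. Define $\lambda_N^\delta(t)$ by restricting the sum in \eqref{e.lambda} to $\delta$-exposed cycles.

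The next lemma is the upper bound that matches Lemma~\ref{l.short}. The idea is to detach many loops at once and compare the result with \eqref{e.partition}.

\begin{lemma}\label{l.upper}
For each $\delta>0$ we have $\displaystyle\lim_{\eps\to0}\limsup_{N\to\infty}\lambda_N^\delta(\eps m)\leq\Lambda$.
\end{lemma}

\begin{proof}
Denote the left side by $\lambda_*$. Fix $a>0$ and an integer $K\geq1$, and let $z=1-a/m$. Take $\eps$ with $K\eps<\frac12$ and $a\eps<1$.

Call a loop of $\sigma\in\Sigma_1$ \emph{admissible} if it is $\delta$-exposed and has length at most $\eps m$. Give it weight $y(c)=|c|/(m\,n(c))$, which is at most $1/(\delta m)$. The total weight $Y$ of admissible loops satisfies $\EE Y=\lambda_N^\delta(\eps m)$.

At most $D$ loops follow any one edge. So the admissible loops that share an edge with a given admissible loop have total weight at most $\eta=2D\eps/\delta$. Choosing loops one at a time gives
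\begin{equation}\label{e.tuples}
\sum_{(c_1,\ldots,c_k)}y(c_1)\cdots y(c_k)\geq(Y-k\eta)_+^k,
\end{equation}
where the sum is over ordered tuples of disjoint admissible loops.

Let $k\leq K$. Deleting such a tuple from the circuit leaves a closed trail of length more than $m/2$. Together with $c_1,\ldots,c_k$, it forms an element $\sigma'\in\Sigma_{k+1}$. We can recover $\sigma$ from $\sigma'$ if we know, for each $i$, the last edge of $c_i$ and the edge that precedes $c_i$ in $\sigma$. So $\sigma'$ arises from at most $k!\prod_i n(c_i)$ choices of circuit and tuple. Since $1-z^{|c_i|}\geq a(1-a\eps)|c_i|/m$, it follows from \eqref{e.tuples} and Jensen's inequality that
\[ \int_{\Sigma_{k+1}}w_z\,d\mu\geq(1-z^{m/2})\,\frac{a^k(1-a\eps)^k}{k!}\,\big(\lambda_N^\delta(\eps m)-k\eta\big)_+^k. \]
Sum over $0\leq k\leq K$ and apply \eqref{e.partition}. Letting $N\to\infty$, then $\eps\to0$, then $K\to\infty$, we obtain
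\[ a\exp(a\Lambda)\geq(1-\exp(-a/2))\exp(a\lambda_*). \]
This holds for every $a>0$, so $\lambda_*\leq\Lambda$.
\end{proof}

Fix a box $B=B_\rho$ with $\rho\geq1$. The visits of a circuit to $B$ divide it into $D\,\#B$ trails from $B$ to $B$, which we call \emph{arcs}. An edge of the box is an arc of length $1$. The arcs are determined by the transitions outside $B$, and they are the edges of an Eulerian directed multigraph $H$ on $B$. Given the transitions outside $B$, the circuit is a uniform Eulerian circuit of $H$. In particular,
\begin{equation}\label{e.energy}
\text{each circuit of $H$ has conditional probability at least }(D!)^{-\#B}.
\end{equation}

\begin{lemma}\label{l.medium}
For every box $B$,
\[ \lim_{t\to\infty}\lim_{\eps\to0}\limsup_{N\to\infty}\Pr\big(\text{some arc has length in }(t,\eps m]\big)=0. \]
\end{lemma}

\begin{proof}
Let $\pi_N(t,\eps)$ be the probability that a given edge is followed by a loop with length in $(t,\eps m]$. Take $\delta=1/t$, so that all cycles of length at most $t$ are $\delta$-exposed. For $\eps<\frac12$ and large $N$,
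\[ \pi_N(t,\eps)\leq\int_{\Sigma_2}\sum_{t<|c|\leq\eps m}\frac{n(c)}m\,d\mu\leq D\big(\lambda_N^\delta(\eps m)-\lambda_N(t)\big)+\delta\lambda_N(m/2). \]
By Lemmas~\ref{l.short} and~\ref{l.upper} and \eqref{e.mass}, this vanishes in the stated limit.

Now suppose that $H$ has an arc with length in $(t,\eps m]$, where $t\geq1$. Complete it to a closed trail $\gamma$ by a shortest path in the box. The graph $H-\gamma$ is balanced. It is connected, because any two neighbors in $B$ are still joined in at least one direction. Inserting $\gamma$ into an Eulerian circuit of $H-\gamma$ gives a circuit in which $\gamma$ is a loop following an edge with head in $B$. By \eqref{e.energy}, for large $N$ the probability in the lemma is at most $(D!)^{\#B}D\,\#B\,\pi_N(t,2\eps)$.
\end{proof}

\section{Independence of the labels}\label{s.labels}

Let $(\sigma,U)$ be a subsequential limit of $(\sigma_N,U_N)$; such limits exist by compactness. Its law is translation invariant, $\sigma$ is a permutation with no finite orbit, and $U(\sigma e)=U(e)$. Write $u_A$ for the label of a strand $A$.

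By Lemma~\ref{l.local}, the law of $\sigma$ does not depend on the subsequence. To prove Theorem~\ref{t.labels} it remains to find the conditional law of the labels.

\begin{lemma}\label{l.distinct}
Almost surely, distinct strands have distinct labels.
\end{lemma}

\begin{proof}
Let $e,f$ have heads in a box $B$. Consider the event that their labels are at distance less than $\eps$, but $f\neq\sigma^je$ for $|j|\leq tD\,\#B$. On the torus, this forces an arc with length in $(t,\eps m]$. The event is open, so Lemma~\ref{l.medium} bounds its probability in the limit. It contains the event that $e$ and $f$ have the same label and lie on distinct strands.
\end{proof}

\subsection{Averages along a strand}

Choose a root edge $e$ uniformly among the $D$ edges leaving $0$. Move the root from $e$ to $\sigma e$, and translate its tail back to $0$. This map is invertible. It preserves the law of $(\sigma,U,e)$, since it does so on the torus. Let $\mathcal I$ be its invariant $\sigma$-field.

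The label $U(e)$ is $\mathcal I$-measurable, and so is any translation invariant function $Y$ of $(\sigma,U)$. For bounded such $Y$ and continuous $\phi$ on $\T$,
\begin{equation}\label{e.uniform}
\EE[Y\phi(U(e))]=\EE[Y]\int_\T\phi.
\end{equation}
Indeed, the left side is unchanged if $\phi(U(e))$ is averaged over all edges with tail in $B_\rho$. Lemma~\ref{l.equi} then gives \eqref{e.uniform} for trigonometric polynomials, and these are dense.

Fix edges $e_0,\ldots,e_k$ of $\Z^d$, where $k\geq0$, and a measurable function $F$ of $\sigma$ with values in $[0,1]$. For an edge $f=e_0+x$, let $F(f)$ be the value of $F$ on $\sigma$ translated by $-x$, and let
\[ V(f)=(U(e_1+x),\ldots,U(e_k+x))\in\T^k. \]
Set $F(f)=0$ if $f$ is not a translate of $e_0$. By the ergodic theorem, almost surely for each strand $A$ and each $f\in A$, the weak limits
\[ \nu_A=\lim_{n\to\infty}\frac1n\sum_{j=1}^nF(\sigma^jf)\,\delta_{V(\sigma^jf)}=\lim_{n\to\infty}\frac1n\sum_{j=1-n}^0F(\sigma^jf)\,\delta_{V(\sigma^jf)} \]
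exist and agree. For the strand of the root, $\nu_A=\EE[F(e)\delta_{V(e)}\mid\mathcal I]$. When $k=0$, we regard $\nu_A$ as a number.

Say that two distinct strands \emph{touch} if they share a vertex. A switch at that vertex joins the past of one to the future of the other. The next lemma uses this to compare their averages.

\begin{lemma}\label{l.switch}
\moniker{Switching}
Almost surely, if $A$ and $A'$ touch, then $\nu_A$ and $\nu_{A'}$ agree on $(\T\setminus\{u_A,u_{A'}\})^k$.
\end{lemma}

\begin{proof}
Replacing $F$ by $F'$ changes $\nu_A$ in total variation by at most the average of $|F-F'|$ along $A$. By approximation in $L^1$, we may therefore assume that $F$ depends on the transitions in a finite box.

Return to the torus, and choose independent uniform edges $y_1,y_1',\ldots,y_k,y_k'$. For any $\sigma\in\Sigma$, let $I_i(\sigma)$ be the set of edges on the trail of $\sigma$ from $y_i$ to $y_i'$, including both ends. Take it to be empty if $y_i$ and $y_i'$ lie on different cycles. Define
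\[ h_\sigma(e_0+x)=F(e_0+x)\prod_{i=1}^k\one\{e_i+x\in I_i(\sigma)\}, \]
and set $h_\sigma=0$ on all other edges. Let $M_n^+(\sigma,f)$ and $M_n^-(\sigma,f)$ be the averages of $h_\sigma(\sigma^jf)$ over $1\leq j\leq n$ and over $1-n\leq j\leq0$, respectively.

Fix $\eps>0$. Take the product of $\mu$ on $\Sigma_2^\eps$, the law of the $y$'s, and the uniform law of an edge $f$. This measure has bounded mass by \eqref{e.mass}, and it is preserved by $f\mapsto\sigma f$. Pass to a further subsequence along which $\int h_\sigma(f)h_\sigma(\sigma^jf)$ converges for every $j$. The limits form a positive definite sequence, so they are the Fourier coefficients of a finite measure $\varrho$. Then
\begin{equation}\label{e.twosided}
\lim_{N}\int|M_n^+-M_n^-|^2=\int\Big|\frac1n\sum_{j=1}^n\zeta^j-\frac1n\sum_{j=1-n}^0\zeta^j\Big|^2\varrho(d\zeta),
\end{equation}
where $\zeta$ ranges over the unit circle. The right side tends to $0$ as $n\to\infty$, by bounded convergence. By translation invariance, fixing the edge $f$ multiplies the integral on the left by at most $D$.

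Fix edges $f\neq f'$ with the same head. For $\sigma\in\Sigma_1$, let $\mathcal G$ be the event that their labels are at distance more than $\eps$ and that neither edge lies in any $I_i(\sigma)$. On $\mathcal G$, switching at $(f,f')$ gives $\sigma'\in\Sigma_2^\eps$ with $I_i(\sigma')=I_i(\sigma)$ for all $i$. The functions $h_\sigma$ and $h_{\sigma'}$ differ at a bounded number of edges. For $n<\eps m$, the $n$ edges after $f$ in $\sigma'$ are those after $f'$ in $\sigma$, and the $n$ edges ending with $f$ are unchanged. Hence
\[ M_n^+(\sigma,f')-M_n^-(\sigma,f)=M_n^+(\sigma',f)-M_n^-(\sigma',f)+O(1/n). \]
The map $\sigma\mapsto\sigma'$ is injective, so \eqref{e.twosided} gives
\begin{equation}\label{e.compare}
\lim_{n\to\infty}\limsup_N\EE\big[\one_{\mathcal G}\,|M_n^+(\sigma,f')-M_n^-(\sigma,f)|^2\big]=0.
\end{equation}

For a circuit, $I_i$ consists of the edges whose labels lie in the interval $J_i\subset\T$ from $U_N(y_i)$ to $U_N(y_i')$. The endpoints are independent of $(\sigma_N,U_N)$, and they converge to independent uniform points. In the limit, almost surely no endpoint is the label of an edge, and the boundary of $J=J_1\times\cdots\times J_k$ is null for every $\nu_A$.

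Let $A$ and $A'$ be the strands of $f$ and $f'$. Passing to the limit in \eqref{e.compare} and letting $\eps\to0$, we conclude that almost surely on $\{u_A\neq u_{A'}\}$,
\[ \nu_A(J)=\nu_{A'}(J) \]
for almost every choice of intervals that avoid $u_A$ and $u_{A'}$. These products determine a measure on $(\T\setminus\{u_A,u_{A'}\})^k$. By Lemma~\ref{l.distinct}, $u_A\neq u_{A'}$ whenever $A\neq A'$.
\end{proof}

Any two strands are joined by a chain of touching strands, since $\Z^d$ is connected. To use Lemma~\ref{l.switch} along such a chain, we must show that the two excluded labels carry no mass.

Fix $\rho$. Let $\kappa_A$ be the average, over the edges $f$ of $A$, of the measure $\sum\delta_{U(f')}$, where the sum is over edges $f'$ with tail in $f^-+B_\rho$. It is a finite sum of measures $\nu_A$ with $k=1$ and $F=1$. Its total mass is $D\,\#B_\rho$.

\begin{lemma}\label{l.atoms}
Almost surely, $\kappa_A(\{u_{A'}\})=0$ for all strands $A\neq A'$.
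\end{lemma}

\begin{proof}
By Lemma~\ref{l.distinct}, $\kappa_A(\{u_A\})$ is the average number of nearby edges that belong to $A$ itself. This is the average of a function of $\sigma$ alone. By the case $k=0$ of Lemma~\ref{l.switch}, it is the same for all strands. If $A$ and $A'$ touch, then $\kappa_A$ and $\kappa_{A'}$ have equal total mass and agree off $\{u_A,u_{A'}\}$. Hence
\begin{equation}\label{e.symmetric}
\kappa_A(\{u_{A'}\})=\kappa_{A'}(\{u_A\}).
\end{equation}

Suppose that $\kappa_A(\{u_{A'}\})=\alpha>0$ for some $A\neq A'$. By Lemma~\ref{l.switch}, the mass at $u_{A'}$ is constant along any chain that avoids $A'$. Replacing $A$ by the last strand before $A'$ on a shortest chain, we may assume that $A$ and $A'$ touch. Every strand is joined to one of these two by a chain that avoids the other. So by \eqref{e.symmetric}, every strand $A''$ has $\kappa_{A''}(\{u_A,u_{A'}\})\geq\alpha$.

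On the other hand, fix $\beta>0$ and a continuous $\phi\geq0$ with $D\,\#B_\rho\int_\T\phi<\beta$. The event $\mathcal H$ that $\int\phi\,d\kappa_{A''}\geq\beta$ for every strand $A''$ is translation invariant. Applying the conditional expectation formula to the strand of the root, and then \eqref{e.uniform}, gives
\[ \beta\Pr(\mathcal H)\leq\EE\Big[\one_{\mathcal H}\sum_{f^-\in B_\rho}\phi(U(f))\Big]=\Pr(\mathcal H)\,D\,\#B_\rho\int_\T\phi. \]
So $\Pr(\mathcal H)=0$. Apply this to all rational $\beta$ and all piecewise linear $\phi$ with rational data. Among these there is a pair with $\beta<\alpha$ and with $\phi\geq1$ at both $u_A$ and $u_{A'}$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.labels}]
Let $F$ be the indicator of an event, depending only on $\sigma$, on which $e_0,\ldots,e_k$ lie on distinct strands. By Lemma~\ref{l.distinct} and the conditional expectation formula, $\nu_A$ gives no mass to vectors with a coordinate equal to $u_A$. For large $\rho$, each marginal of $\nu_A$ is at most $\kappa_A$. So by Lemma~\ref{l.atoms}, it also gives no mass to vectors with a coordinate equal to the label of another strand.

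Lemma~\ref{l.switch} now shows that $\nu_A$ is the same measure $\nu$ for all strands. In particular, $\nu$ is a translation invariant function of $(\sigma,U)$. For continuous $\phi$ on $\T$ and $\Psi$ on $\T^k$, equation \eqref{e.uniform} gives
\begin{align*}
\EE[F\,\Psi(V(e_0))\,\phi(U(e_0))]&=D\,\EE[\nu(\Psi)\,\phi(U(e))]\\
&=D\,\EE[\nu(\Psi)]\int_\T\phi=\EE[F\,\Psi(V(e_0))]\int_\T\phi.
\end{align*}
So on the event that the strands are distinct, $U(e_0)$ is uniform given $\sigma$ and $U(e_1),\ldots,U(e_k)$. The theorem follows by induction on $k$.
\end{proof}

\section{Excursions}\label{s.excursions}

To find the support of $S$ we need one deterministic construction. Let $H$ be the graph of arcs of a box $B=B_\rho$ with $\rho\geq2$. Suppose that some arcs, none of them edges of the box, are designated as \emph{long}.

\begin{lemma}\label{l.route}
There is a constant $K=K(d)$ with the following property. If at least $K$ arcs are long and $1\leq k\leq D$, then $H$ has an Eulerian circuit in which $k$ excursions from $0$ contain a long arc and the other $D-k$ have length $2$.
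\end{lemma}

\begin{proof}
First we find $D$ edge-disjoint paths from $0$, each consisting of a simple path in the box followed by a long arc. If there is no such family, then Menger's theorem gives a set $W\subset B$ containing $0$ such that fewer than $D$ box edges leave $W$ and fewer than $D$ long arcs start in $W$.

Adjacent interior vertices $x$ and $x+u$ are joined by $D$ edge-disjoint paths in $B$. These are the edge itself, the $2d-2$ paths of length $3$, and the path with steps $-u,v,w,u,u,u,-w,-v,-u$, where $u,v,w$ are orthogonal unit vectors. So $W$ contains every interior vertex. Each vertex of $B\setminus W$ is then within distance $d$ of a box edge leaving $W$. This bounds $\#(B\setminus W)$, and hence the number of long arcs, in terms of $d$. So the paths exist if $K$ is large enough.

Keep $k$ of the paths. For each of the $D-k$ neighbors $x$ of $0$ that is not the first step of a kept path, form the excursion $0\to x\to0$. Extend the kept paths one at a time along unused edges. Since $H$ is balanced, each can be continued until it returns to $0$.

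The edges still unused form a balanced graph that avoids $0$. If any remain, then one of them is incident to a vertex of the $k$ extended paths, because $B\setminus\{0\}$ is connected. Insert a closed trail of unused edges at that vertex, and repeat until no edges remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.excursions}]
Realize the convergence in Theorem~\ref{t.labels} almost surely. Let $\ell_e$ be the length of the excursion of $\sigma$ that begins with $e$, so that $L_e\to\ell_e$. We have $\ell_e=\infty$ exactly when $e$ is the last departure of its strand from $0$. So $S$ is the number of strands through $0$, and $1\leq S\leq D$.

If $\ell_e=\infty$, then $L_e/m$ converges to the distance from $U(e)$ forward to the next of the $S$ labels at the origin. When $S=1$ this distance is $1$. The spacings of $S$ independent uniform points on a circle are uniform on the simplex, which proves (i).

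By Lemma~\ref{l.equi}, the empirical measure of the labels in $B_\rho$ tends in probability to Lebesgue measure as $\rho\to\infty$. So we can choose $\rho$ and $\eps'>0$ such that, with probability bounded below as $N\to\infty$, some $K$ edges with tails in $B_\rho$ have labels pairwise more than $\eps'$ apart. These edges divide the circuit into $K$ parts. Each part contains an arc of length at least $\eps m$, where $\eps=\eps'/(D\,\#B_\rho)$.

Fix $1\leq k\leq D$. By Lemma~\ref{l.route} and \eqref{e.energy}, with probability bounded below there are $k$ excursions of length at least $\eps m$ and $D-k$ of length $2$. Hence $\Pr(S=k)>0$, which proves (ii).
\end{proof}

\section{Dimension two}\label{s.plane}

We use one further known fact. For each $\eta>0$, with probability tending to $1$ as $r\to\infty$, every vertex of $B_r$ is within tree distance $r^{5/4+\eta}$ of $0$ in the uniform spanning tree of $\Z^2$. This is \cite[Theorem 1.1]{BM11} together with the growth exponent $5/4$ of loop-erased random walk \cite{Ken00}.

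\begin{proof}[Proof of Theorem~\ref{t.plane}]
Apply Lemma~\ref{l.best} with $X=\{e\}$. Then $L_e-1$ is the time taken to reach $0$ by a rotor walk from $e^+$. Its cyclic orders are independent and uniform, and its initial rotors form a uniform spanning tree oriented toward $0$. Define $\ell\in\N\cup\{\infty\}$ in the same way from the uniform spanning tree of $\Z^2$.

We first couple the two trees near the origin. The free tree of $B_n$ has fewer than $8n$ more edges than the wired tree, in which the boundary vertices are identified. For an edge at the origin, let $\delta_n$ be the difference between its probabilities under these two measures. By Rayleigh monotonicity, the difference for every edge of $B_n$ is at least $\delta_{2n}$. There are at least $8n^2$ edges, so $\delta_{2n}\leq1/n$.

On $B_{\lfloor N/3\rfloor}$, the trees of the torus and of $\Z^2$ both lie stochastically between the wired and free trees. Couple each of them monotonically with the wired tree. For $R=N^{0.45}$, they then agree on $B_R$ except with probability $O(R^2/N)=o(1)$.

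Let $r=N^{1/3}$. Since $5/12<0.45$, with probability $1-o(1)$ all tree paths from $B_r$ to $0$ stay in $B_R$. The two initial rotor configurations then agree on $B_r$. Using the same cyclic orders for both walks, we obtain
\[ \Pr(t<L_e\leq r)\leq\Pr(t<\ell<\infty)+o(1). \]
Now let $N\to\infty$ and then $t\to\infty$.
\end{proof}

\section{Concluding Remarks}

Three questions are left open.

\subsection*{The plane}
Theorem~\ref{t.plane} says nothing about lengths beyond $N^{1/3}$. Is the second largest excursion length tight when $d=2$? The constant $\Lambda$ is infinite there, so the comparison in \S\ref{s.medium} does not apply.

\subsection*{The shape of a strand}
Equation \eqref{e.resolvent} says that under the weight $w_z$, an orbit stopped at an independent geometric time has the same endpoint distribution as a random walk. For $d\geq3$, does a strand of the limit $\sigma$ scale to Brownian motion?

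\subsection*{Rates}
Our argument gives no explicit bound on $\Pr(t<\ell_e<\infty)$. Comparison with return times of simple random walk suggests the order $t^{1-d/2}$.

\begin{thebibliography}{KMUW96}

\bibitem[AB51]{AB51} T. van Aardenne-Ehrenfest and N. G. de Bruijn, Circuits and trees in oriented linear graphs, \emph{Simon Stevin} 28 (1951).

\bibitem[AY14]{AY14} D. Aldous and J. Yu, Random Eulerian circuits, \emph{Open Problems in Mathematics} 2 (2014).

\bibitem[BM11]{BM11} M. T. Barlow and R. Masson, Spectral dimension and random walks on the two dimensional uniform spanning tree, \emph{Comm. Math. Phys.} 305 (2011).

\bibitem[BLPS01]{BLPS01} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Uniform spanning forests, \emph{Ann. Probab.} 29 (2001).

\bibitem[BL16]{BL16} B. Bond and L. Levine, Abelian networks III. The critical group, \emph{J. Algebraic Combin.} 43 (2016). arXiv:1409.0170.

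\bibitem[Cha19]{Cha19} S. H. Chan, Rotor walks on transient graphs and the wired spanning forest, \emph{SIAM J. Discrete Math.} 33 (2019).

\bibitem[GUW11]{GUW11} C. Goldschmidt, D. Ueltschi and P. Windridge, Quantum Heisenberg models and their probabilistic representations, \emph{Contemp. Math.} 552 (2011).

\bibitem[HPS18]{HPS18} C. Hall, D. Puder and W. F. Sawin, Ramanujan coverings of graphs, \emph{Adv. Math.} 323 (2018).

\bibitem[H+08]{H+08} A. E. Holroyd, L. Levine, K. M\'esz\'aros, Y. Peres, J. Propp and D. B. Wilson, Chip-firing and rotor-routing on directed graphs, in \emph{In and Out of Equilibrium 2}, Birkh\"auser, 2008.

\bibitem[HLT21]{HLT21} Y. Hu, R. Lyons and P. Tang, A reverse Aldous--Broder algorithm, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021).

\bibitem[JR08]{JR08} A. A. J\'arai and F. Redig, Infinite volume limit of the Abelian sandpile model in dimensions $d\geq3$, \emph{Probab. Theory Related Fields} 141 (2008). arXiv:math/0408060.

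\bibitem[KMUW96]{KMUW96} D. Kandel, Y. Matias, R. Unger and P. Winkler, Shuffling biological sequences, \emph{Discrete Appl. Math.} 71 (1996).

\bibitem[Ken00]{Ken00} R. Kenyon, The asymptotic determinant of the discrete Laplacian, \emph{Acta Math.} 185 (2000).

\bibitem[LMS08]{LMS08} R. Lyons, B. J. Morris and O. Schramm, Ends in uniform spanning forests, \emph{Electron. J. Probab.} 13 (2008).

\bibitem[LS99]{LS99} R. Lyons and O. Schramm, Indistinguishability of percolation clusters, \emph{Ann. Probab.} 27 (1999).

\bibitem[PDDK96]{PDDK96} V. B. Priezzhev, D. Dhar, A. Dhar and S. Krishnamurthy, Eulerian walkers as a model of self-organized criticality, \emph{Phys. Rev. Lett.} 77 (1996).

\bibitem[Sch05]{Sch05} O. Schramm, Compositions of random transpositions, \emph{Israel J. Math.} 147 (2005).

\end{thebibliography}

\end{document}
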